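# Large sets with countable projections in tame subshifts, and groups without tame actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili proved that a subshift $X$ is tame if and only if every infinite set $L$ of coordinates contains an infinite $K$ with $\pi_K(X)$ countable. We prove a sharp quantitative form of this theorem. The set $K$ can be taken large, and the Cantor–Bendixson rank of $\pi_K(X)$ can simultaneously be bounded by the rank of the family of shattered sets. This determines the least possible rank up to a finite error. For minimal subshifts, the gaps of $K$ can grow arbitrarily slowly. We also prove two versions in several variables. One yields Polish groups, including a monothetic one, all of whose tame actions are trivial. Thus not every Polish group is Rosenthal representable.

## 1. Introduction

Let a monoid $S$ act by continuous maps on a nonempty compact Hausdorff space $X$. The system is *tame* if there are no $f\in C(X)$, reals $a<b$ and sequence $(s_n)$ in $S$ such that
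$$\bigcap_{n\in P}\{x:f(s_nx)<a\}\cap\bigcap_{n\in Q}\{x:f(s_nx)>b\}\ne\emptyset$$
for all disjoint finite sets $P,Q$. The *envelope* of $B\subset S$ is the closure in $X^X$ of the set of maps $x\mapsto sx$, $s\in B$.

For a finite alphabet $A$, a *subshift* is a nonempty closed set $X\subset A^S$ invariant under $(sx)_t=x_{ts}$. We write $\pi_K$ for the projection to $A^K$. A binary subshift *shatters* $B$ if $\pi_B(X)=\{0,1\}^B$. It is tame exactly when it shatters no infinite set [KL, GM].

### Known results

The theorem we improve is the following [GM, §§4–5]; see also [GM18].

> A subshift is tame if and only if every infinite $L\subset S$ contains an infinite $K$ with $\pi_K(X)$ countable. A compact metric system $(X,d)$ is tame if and only if every infinite $L\subset S$ contains an infinite $K$ for which the pseudometric $d_K(x,y)=\sup_{s\in K}d(sx,sy)$ is separable.

It rests on Rosenthal's subsequence theorem [R], and controls neither the size of $K$ nor the complexity of $\pi_K(X)$.

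The strongest related extraction results I know are topological. Separable Rosenthal compacta are bisequential (Pol [P], Debs [D]), and they satisfy Ramsey-type convergence theorems for arrays (Knaust [Kn], Corral et al. [C+]). Bourgain [Bo] bounded the ordinal index of a pointwise limit in terms of an $\ell_1$-index.

Glasner and Megrelishvili also showed that $\mathrm{Homeo}_+(\mathbb T)$ is *Rosenthal representable*. This means that it embeds in the linear isometry group, with the strong operator topology, of a Banach space not containing $\ell_1$. They record as open whether every Polish group is Rosenthal representable [GM, §8]. The closest negative results I know are these:

- $\mathrm{Homeo}_+[0,1]$ has no nontrivial isometric representations on reflexive or Asplund spaces [M01, GM08].
- On the isometry group of the Urysohn sphere $\mathbb U_1$, tame functions that are both left and right uniformly continuous are constant [I].
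- There are abelian Polish groups with no nontrivial unitary representations [Ba, CL].

### New results

For a nonempty countable compact space $Y$, let $\operatorname{rk}Y$ be the largest ordinal $\gamma$ such that the Cantor–Bendixson derivative $Y^{(\gamma)}$ is nonempty.

Let $X$ be a tame binary subshift and let $L\subset S$ be countable. The shattered subsets of $L$ form a countable closed subset $\mathrm{Sh}(L)$ of $\{0,1\}^L$. Put
$$\iota(L)=\operatorname{rk}\mathrm{Sh}(L).$$
This is an ordinal version of the VC dimension, and is at most the VC dimension when that is finite.

Fix a nonnegative function $\varphi$ on the finite subsets of $S$. Call $B\subset S$ *large* if $\varphi$ is unbounded on the finite subsets of $B$. We assume that whenever $B\cup B'$ is large, one of $B,B'$ is large. Examples of such notions are:

- $B$ is infinite;
- $B\subset\mathbb Z$ and $\sum_{n\in B}1/(1+|n|)=\infty$;
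- $B\subset\mathbb Z$ contains arbitrarily long arithmetic progressions (by van der Waerden's theorem);
- $\limsup_n|B\cap\{\ell_1,\dots,\ell_n\}|/r(n)=\infty$, for prescribed distinct $\ell_1,\ell_2,\dots$ and prescribed $1\le r(n)=o(n)$.

**Theorem A.** *Let $X\subset\{0,1\}^S$ be a tame subshift.*

1. *Every countable large $L\subset S$ contains a large $K$ such that $\pi_K(X)$ is countable and $\operatorname{rk}\pi_K(X)\le\iota(L)$.*
2. *For countably infinite $L$, let $\rho_*(L)$ be the least rank of a countable $\pi_K(X)$, and let $\iota_*(L)$ be the least value of $\iota(K)$, both over infinite $K\subset L$. Then*
$$\rho_*(L)\le\iota_*(L)\le2\cdot\rho_*(L)+1.$$
3. *Suppose $S=\mathbb Z$ and $X$ is minimal. For every nonnegative function $g$ with $g(n)\to\infty$, there is $K\subset\mathbb Z$ such that $\operatorname{dist}(n,K)\le g(|n|)$ for all $n$, and $\pi_K(X)$ is countable of rank at most $\iota(\mathbb Z)$.*

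Here $2\cdot(\lambda+n)=\lambda+2n$ for finite $n$ and $\lambda$ zero or a limit ordinal. So the two ordinals in (2) differ by a finite amount. Section 4 shows that each part is sharp.

The next theorem treats all compact metric systems. Having a countable envelope implies that $d_K$ is separable and, for subshifts, that $\pi_K(X)$ is countable (Section 5).

**Theorem B.** *Let $X$ be a tame compact metric $S$-system and let $L\subset S$ be countable and large. Let $\mathcal P$ be a countable family of maps $P:L^d\to S$, where $d\ge1$ may depend on $P$. There are disjoint nonempty finite sets $F_j\subset L$ with $\varphi(F_j)\ge j$ such that, for every $P\in\mathcal P$, the set*
$$\{P(s_1,\dots,s_d):s_i\in F_{j_i},\ j_1<\dots<j_d\}$$
*has countable envelope.*

Taking $P=\mathrm{id}$ gives a large $K\subset L$ with countable envelope. For $S=\mathbb Z$, take all integer polynomials and choose one point from each $F_j$. This gives an infinite $K\subset L$ such that every $P(K,\dots,K)$, for example $K+K$, $K-K$ and $K\cdot K$, has countable envelope. These two special cases can also be deduced from [P, D] and [C+], respectively.

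Let $V$ be the set of finite binary words $v=v(0)\dots v(|v|-1)$. For $c\in\{0,1\}$, a *$c$-chain* is a tuple $(v_1,\dots,v_k)$ with
$$|v_1|<\dots<|v_k|,\qquad v_j(|v_i|)=c\quad(i<j).$$
Given maps $a_1,\dots,a_k:V\to S$, put
$$W_c=\{a_1(v_1)\cdots a_k(v_k):(v_1,\dots,v_k)\text{ is a }c\text{-chain}\}.$$

**Theorem C.** *In a tame compact metric $S$-system, the envelopes of $W_0$ and $W_1$ intersect, for all $k$ and all $a_1,\dots,a_k$. For a system with a dense orbit, the case $k=2$ of this property implies tameness.*

Call a topological group *tame-trivial* if all its tame jointly continuous actions on compact Hausdorff spaces are trivial.

**Theorem D.** *The following Polish groups are tame-trivial:*

1. *the completion of $\mathbb Z$ in a suitable invariant metric;*
2. *the identity component $\mathrm{Homeo}_0(M)$, for every closed connected manifold $M$ of dimension at least $2$;*
3. $\mathrm{Iso}(\mathbb U_1)$.

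*All their strongly continuous isometric representations on Banach spaces not containing $\ell_1$ are trivial. All their weakly almost periodic functions are constant.*

The dimension bound is sharp, since the action of $\mathrm{Homeo}_+(\mathbb T)$ on $\mathbb T$ is tame [GM]. Part (3) removes the two-sided uniform continuity hypothesis in [I]. I know of no earlier nontrivial Hausdorff abelian group with only constant weakly almost periodic functions.

## 2. A derivative along an ultrafilter

The argument of this section adapts the tree arguments of [R, Bo].

Let $X$ be a nonempty compact metrizable space, $I$ a countable set, and $\mathcal U$ a nonprincipal ultrafilter on $I$. For each $i\in I$, let $U_i^0,U_i^1$ be disjoint open subsets of $X$. For finite $F\subset I$ and $\sigma\in\{0,1\}^F$, put $U_\sigma=\bigcap_{i\in F}U_i^{\sigma(i)}$.

Let $\mathcal I$ be the family of sets $B\subset I$ such that $U_\sigma\ne\emptyset$ whenever the domain of $\sigma$ is a finite subset of $B$. It is closed in $\{0,1\}^I$. Assume that all its members are finite, and put $\iota=\operatorname{rk}\mathcal I$.

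Call $Z\subset X$ *decided* if there are $b\in\{0,1\}$ and $A\in\mathcal U$ with $Z\cap U_i^b=\emptyset$ for all $i\in A$. Put $X_0=X$. Obtain $X_{\gamma+1}$ from $X_\gamma$ by removing all its decided relatively open subsets, and take intersections at limit ordinals.

**Lemma 1.** *We have $X_{\iota+1}=\emptyset$. Moreover, $X$ is covered by decided sets $Z_1,Z_2,\dots$ such that every point of $X_\gamma\setminus X_{\gamma+1}$ has some $Z_j$ as a neighbourhood in $X_\gamma$.*

*Proof.* We show by induction on $\gamma$ that, for finite $F\subset I$,
$$U_\sigma\cap X_\gamma\ne\emptyset\ \text{ for all }\sigma\in\{0,1\}^F\quad\Longrightarrow\quad F\in\mathcal I^{(\gamma)}.$$
The zero and limit cases are immediate.

Suppose the hypothesis holds for $\gamma+1$. Then none of the sets $U_\sigma\cap X_\gamma$ is decided. Hence, for every $\sigma$ and $b$,
$$\{i:U_\sigma\cap X_\gamma\cap U_i^b\ne\emptyset\}\in\mathcal U.$$
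The intersection of these finitely many sets is infinite. For every $i\notin F$ in it, induction gives $F\cup\{i\}\in\mathcal I^{(\gamma)}$. These sets accumulate at $F$, so $F\in\mathcal I^{(\gamma+1)}$.

Taking $F=\emptyset$ gives $X_{\iota+1}=\emptyset$. The second assertion follows because $\iota$ is countable and each $X_\gamma\setminus X_{\gamma+1}$ is Lindelöf. ∎

In particular we recover the form of the Pol–Debs theorem that we need.

**Lemma 2.** *Let $X$ be a tame compact metric $S$-system, $(s_i)_{i\in I}$ a countable family in $S$, and $\mathcal U$ a nonprincipal ultrafilter on $I$. Then $(s_i)$ converges pointwise along a filter generated by countably many members of $\mathcal U$. In particular, every sequence in $S$ has a pointwise convergent subsequence.*

*Proof.* Fix a countable base of $X$. For each pair $O^0,O^1$ of basic sets with disjoint closures, apply Lemma 1 to $U_i^b=s_i^{-1}O^b$. Its hypothesis holds by tameness and Urysohn's lemma. Collect the countably many members of $\mathcal U$ witnessing that the resulting sets $Z_j$ are decided.

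Suppose $(s_ix)$ has two distinct cluster points along the filter they generate. Separate them by such a pair $O^0,O^1$. Since $x$ lies in one of the corresponding sets $Z_j$, the points $s_ix$ eventually avoid one of $O^0,O^1$. This is a contradiction.

For the last assertion, take an infinite set contained in each generator up to finitely many elements. ∎

## 3. Proof of Theorem A

Let $\mathcal U$ be a nonprincipal ultrafilter on $L$. Apply Lemma 1 with $U_s^b=\{x:x_s=b\}$, so that $\iota=\iota(L)$. We obtain sets $Z_j$, symbols $b_j$, and members $A_1\supset A_2\supset\cdots$ of $\mathcal U$ such that
$$x_s=b_j\qquad(x\in Z_j,\ s\in A_j).\tag{1}$$

**Lemma 3.** *If $K\subset L$ and every $\pi_K(Z_j)$ is finite, then $\pi_K(X)$ is countable of rank at most $\iota(L)$.*

*Proof.* Countability holds because the $Z_j$ cover $X$. Put $Y_\gamma=\pi_K(X_\gamma)$.

Let distinct points $y_n\in Y_\gamma$ converge to $y$. Lift them to $X_\gamma$ and pass to a subsequence of lifts converging to a point $x$. No neighbourhood of $x$ in $X_\gamma$ has finite projection, so $x\in X_{\gamma+1}$. Thus $Y_\gamma'\subset Y_{\gamma+1}$.

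At a limit ordinal $\lambda$, compactness gives $Y_\lambda=\bigcap_{\gamma<\lambda}Y_\gamma$. By induction, $\pi_K(X)^{(\gamma)}\subset Y_\gamma$ for all $\gamma$. Finally, $Y_{\iota+1}=\emptyset$. ∎

**Part (1).** The non-large subsets of $L$ form a proper ideal containing all finite sets. We may therefore choose $\mathcal U$ to consist of large sets. Choose finite $F_j\subset A_j$ with $\varphi(F_j)\ge j$, and put $K=\bigcup_jF_j$. Then $K$ is large and each $K\setminus A_j$ is finite. By (1), Lemma 3 applies.

**Part (2).** For the first inequality, apply part (1), with "large" meaning infinite, to a set attaining $\iota_*(L)$.

For the second, let $K\subset L$ be infinite with $Y=\pi_K(X)$ countable of rank $\rho$. We construct $L'=\{k_1,k_2,\dots\}\subset K$ with $\iota(L')\le2\cdot\rho+1$.

For $F=\{k_{i_1},\dots,k_{i_n}\}$ with $i_1<\dots<i_n$, let $Y_F$ consist of the points of $Y$ that read $0,1,0,1,\dots$ at these coordinates. In particular $Y_\emptyset=Y$. If $Y_F\neq\emptyset$, put $R(F)=\operatorname{rk}Y_F$. Call the finitely many points of $Y_F^{(R(F))}$ its *top points*.

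Start with $M_{-1}=K$. Having chosen $k_1,\dots,k_i$, where $i\ge0$, choose an infinite $M_i\subset M_{i-1}\setminus\{k_1,\dots,k_i\}$ on which each top point of each nonempty $Y_F$, $F\subset\{k_1,\dots,k_i\}$, is constant. Then choose $k_{i+1}\in M_i$.

If $F''$ is obtained by appending two later elements to $F$, then $Y_{F''}$ is a closed subset of $Y_F$ containing none of its top points. Hence $R(F'')<R(F)$ whenever $Y_{F''}\ne\emptyset$.

For $F\in\mathrm{Sh}(L')$, let $F^-$ denote $F$ without its last element, and define
$$\mu(F)=\begin{cases}2\cdot R(F)+1,&|F|\text{ even},\\ 2\cdot R(F^-),&|F|\text{ odd}.\end{cases}$$
By the preceding inequality, $\mu$ strictly decreases when one later element is appended. Every finite $F$ has a neighbourhood in $\{0,1\}^{L'}$ consisting of end extensions of $F$. Induction on $\gamma$ therefore shows that $F\in\mathrm{Sh}(L')^{(\gamma)}$ implies $\mu(F)\ge\gamma$. Thus $\iota(L')\le\mu(\emptyset)=2\cdot\rho+1$.

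**Part (3).** If $X$ is finite, take $K=\mathbb Z$. Otherwise we use the structure theorem of Huang, Kerr–Li and Glasner [H, KL, G]. It gives a factor map $\theta$ from $X$ onto a minimal rotation $y\mapsto y+\alpha$ of a compact abelian group $Y$, such that the points $x$ with $\theta^{-1}(\theta x)=\{x\}$ are dense in $X$.

The group $Y$ is infinite. So the sets $A\subset\mathbb Z$ with $A\alpha$ nowhere dense form a proper ideal containing the finite sets. Choose $\mathcal U$ disjoint from this ideal, obtain (1) with $L=\mathbb Z$, and put
$$B_j=\{n:n\alpha\in\operatorname{int}\overline{A_j\alpha}\}.$$
These sets decrease. By minimality, each has bounded gaps.

We claim that (1) holds with $B_j$ in place of $A_j$. Let $C=\theta(\{x:x_0=b_j\})$, a closed set. For $x\in Z_j$ we have $\theta x+A_j\alpha\subset C$. Hence $\theta x+n\alpha\in\operatorname{int}C$ for $n\in B_j$. If $x_n\ne b_j$, then the open set
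$$\{x':x'_0\ne b_j,\ \theta x'\in\operatorname{int}C\}$$
is nonempty. None of its points is alone in its fibre, which is a contradiction. This proves the claim.

Put $B_0=\mathbb Z$ and $D_j=\sup_n\operatorname{dist}(n,B_j)<\infty$. Let $j(n)$ be the largest $j\le|n|$ with $D_j\le g(|n|)$. Then $j(n)\to\infty$ as $|n|\to\infty$. Choose $\kappa(n)\in B_{j(n)}$ within distance $g(|n|)$ of $n$, and put $K=\kappa(\mathbb Z)$. Each $K\setminus B_j$ is finite, so the claim and Lemma 3 finish the proof. ∎

## 4. Sharpness

All examples here are tame subshifts of $\{0,1\}^{\mathbb Z}$.

**The rank bound is attained at every countable ordinal $\beta\ge1$.** There is a compact family $\mathcal F$ of finite subsets of $\mathbb N$ that has rank $\beta$ and is closed under subsets and under strictly increasing maps $\mathbb N\to\mathbb N$. The fine Schreier families are examples [OSZ]. We may assume that $\mathcal F$ contains all singletons.

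Let $L=\{4^n:n\in\mathbb N\}$. Let $X$ consist of the indicator functions of the sets $t+\{4^n:n\in F\}$, for $t\in\mathbb Z$ and $F\in\mathcal F$. The nonzero differences of $L$ are distinct, so the positions of two ones determine $t$. Consequently $X$ is closed and $\pi_L(X)$ is a copy of $\mathcal F$. The subshift $X$ is countable, hence tame.

For infinite $K\subset L$, the space $\pi_K(X)=\mathrm{Sh}(K)$ embeds in $\mathcal F$ and contains a copy of $\mathcal F$. Thus $\operatorname{rk}\pi_K(X)=\iota(L)=\beta$.

**The upper bound in A(2) is attained.** Let $X$ consist of the sequences with at most $d$ ones or at most $d$ zeros. For every infinite $K$, we have $\operatorname{rk}\pi_K(X)=d$ and $\iota(K)=2d+1$.

**Positive density is impossible in A(1).** Let $X$ be the Sturmian subshift generated by $x^y_n=1_{[0,\alpha)}(y+n\alpha)$, with $\alpha\in(0,1)$ irrational. It is tame [GM].

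Suppose $\overline{K\alpha}\subset\mathbb T$ is uncountable. Some arc of length less than $\min(\alpha,1-\alpha)$ then contains uncountably many two-sided accumulation points of $K\alpha$. Between any two of them, $t<t'$, lies a point $k\alpha$ with $k\in K$, and $x^{-t}_k\ne x^{-t'}_k$. So $\pi_K(X)$ is uncountable.

Hence, if $\pi_K(X)$ is countable, then $\overline{K\alpha}$ is a closed null set. By equidistribution, $K$ has density zero.

**Bounded gaps are impossible in A(3).** If $K+F=\mathbb Z$ with $F$ finite, then $X$ injects into $\pi_K(X)^F$. An infinite minimal subshift is uncountable, so $\pi_K(X)$ is uncountable too.

**Minimality is needed in A(3).** Enumerate the rationals in $(0,1)$ as $(q_j)_{j\ge0}$. For $t\in(0,1)$, put $x^t_n=1$ exactly when $n\in[2^{3^j},2^{3^{j+1}})$ for some $j$ with $q_j>t$. The closure $Z$ of these points is a chain in the coordinatewise order.

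The subshift $X$ generated by $Z$ consists of the translates of $Z$ and some sequences with at most one change of symbol. It is thus a countable union of compact chains. For infinite $B$, a compact chain in $\{0,1\}^B$ is nowhere dense. By Baire's theorem, $X$ shatters no infinite set.

However, $t\mapsto\pi_K(x^t)$ is injective whenever $K$ meets all but finitely many of the intervals above. This happens if $\operatorname{dist}(n,K)\le\sqrt{|n|}$ for all $n$. It also happens if $|K\cap[1,n]|\ge\sqrt n$ for all large $n$. So the upper limit in our last example of largeness cannot be replaced by a limit.

## 5. Proof of Theorem B

First we justify the remark preceding the theorem. If the envelope $Q$ of $K$ is countable, then it is compact metrizable, so $C(Q,X)$ is separable. The map $x\mapsto(q\mapsto qx)$ takes $d_K$ to the uniform metric. Hence $d_K$ is separable. In a metrizable subshift, points with different projections to $K$ are uniformly $d_K$-separated, so $\pi_K(X)$ is countable.

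Enlarge $\mathcal P$ so that it is closed under fixing a proper initial segment of the arguments. It remains countable. Choose an ultrafilter $\mathcal U$ on $L$ consisting of large sets. Define ultrafilters $\mathcal U^d$ on $L^d$ by $\mathcal U^1=\mathcal U$ and
$$B\in\mathcal U^d\iff\{s:\{u:(s,u)\in B\}\in\mathcal U^{d-1}\}\in\mathcal U.$$
By Lemma 2, each $P\in\mathcal P$ converges to some $q_P\in X^X$ along a filter generated by countably many members of $\mathcal U^d$. List all these generators as $B_l\in\mathcal U^{d_l}$, $l\ge1$.

Call a tuple $t$ of length $e<d_l$ *$l$-good* if $\{u:(t,u)\in B_l\}\in\mathcal U^{d_l-e}$. Call a tuple of length $d_l$ *$l$-good* if it lies in $B_l$. The empty tuple is $l$-good. If $t$ is $l$-good and shorter than $d_l$, then $(t,s)$ is $l$-good for $\mathcal U$-almost every $s$.

At stage $j$, consider all $l\le j$ and all $l$-good tuples $t$ shorter than $d_l$ with entries in $F_1\cup\dots\cup F_{j-1}$. There are finitely many such pairs $(l,t)$. The elements $s$ outside the earlier blocks for which $(t,s)$ is $l$-good for every such pair form a member of $\mathcal U$. Choose a nonempty finite subset $F_j$ of it with $\varphi(F_j)\ge j$.

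Call a tuple *admissible* if its entries come from blocks with strictly increasing indices. By construction, every admissible $d_l$-tuple whose first block has index at least $l$ lies in $B_l$.

Any point of the envelope in the theorem is the limit of $P$ along an ultrafilter $\mathcal W$ on the admissible $d$-tuples. Let $t$ be the longest initial segment that is constant on a member of $\mathcal W$. If $t$ has length $d$, the limit is $P(t)$.

Otherwise, since the blocks are finite, the block index of the next entry tends to infinity along $\mathcal W$. For each generator attached to $P(t,\cdot)$, the tuple of remaining entries therefore lies in it $\mathcal W$-almost always. So the limit is $q_{P(t,\cdot)}$. There are only countably many possible $t$, and the theorem follows. ∎

## 6. Proof of Theorem C

The theorem is analogous to Scow's collapse of graph-indexed indiscernibles in NIP theories [S]. Here no finite bound on independence is assumed.

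Partition $\{0,1,2,\dots\}$ into infinite sets $R_1,\dots,R_k$. For $i=1,\dots,k$ in turn, we choose disjoint infinite sets $N_i^0,N_i^1\subset R_i$.

Let $\xi_i$ be the indicator sequence of $N_1^1\cup\dots\cup N_{i-1}^1$, and write $\xi_i|n$ for its initial word of length $n$. By Lemma 2, there is an infinite $N_i\subset R_i$ such that $a_i(\xi_i|n)$ converges pointwise to a map $p_i$ as $n\to\infty$ in $N_i$. Split $N_i$ into two infinite sets $N_i^0,N_i^1$.

Fix $c\in\{0,1\}$. If $n_1<\dots<n_k$ and $n_i\in N_i^c$, then $\xi_j(n_i)=c$ for $i<j$. So $(\xi_1|n_1,\dots,\xi_k|n_k)$ is a $c$-chain. Since the elements of $S$ act continuously,
$$p_1\circ\dots\circ p_k=\lim_{n_1\in N_1^c}\cdots\lim_{n_k\in N_k^c}a_1(\xi_1|n_1)\cdots a_k(\xi_k|n_k)$$
in $X^X$. The left side does not depend on $c$, so it lies in both envelopes.

Conversely, suppose $Sx_0$ is dense and $f$, $a<b$, $(s_n)_{n\ge0}$ witness that $X$ is not tame. For each word $v$, choose $t_v\in S$ such that, for all $n<|v|$, we have $f(s_nt_vx_0)<a$ if $v(n)=0$ and $f(s_nt_vx_0)>b$ if $v(n)=1$. Put $a_1(v)=s_{|v|}$ and $a_2(v)=t_v$. Then $f(px_0)\le a$ on the envelope of $W_0$, and $f(px_0)\ge b$ on the envelope of $W_1$. ∎

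## 7. Proof of Theorem D

Fix a tame jointly continuous action of a topological group $G$ on a compact Hausdorff space $X$. For $f\in C(X)$, put
$$|g|_f=\sup_x|f(gx)-f(x)|.$$
Then $|gh|_f\le|g|_f+|h|_f$, and $|g|_f\to0$ as $g\to e$. An element $g$ acts trivially if $|g|_f=0$ for all $f$.

**Lemma 4.** *Let $g\in G$ and $a_1,\dots,a_k:V\to G$. If $|w|_f\le\varepsilon$ for all $w\in W_0\cup W_1g^{-1}$, then $|g|_f\le2\varepsilon$.*

*Proof.* Let $\Gamma$ be a countable subgroup containing $g$ and the ranges of the $a_i$. The image $Y$ of $x\mapsto(f(\gamma x))_{\gamma\in\Gamma}$ is a metrizable $\Gamma$-factor through which $f$ factors. It is tame, since a witness to non-tameness would lift to $X$.

By Theorem C, some $p\in Y^Y$ lies in the envelopes of both $W_0$ and $W_1$. For every $y\in Y$, we get $|f(py)-f(y)|\le\varepsilon$ and $|f(py)-f(gy)|\le\varepsilon$. ∎

### 7.1. The monothetic group

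Enumerate $\{2,3,\dots\}\times V$ without repetition as $(j_n,v_n)_{n\ge1}$. Define
$$b_n=n+\sum_{m<n}j_mb_m+\sum_{m\le n}j_m,\qquad a^{j_n}(v_n)=b_n.$$
This defines maps $a^j:V\to\mathbb Z$ for $j\ge2$. A *term of level $j$* is an expression
$$\pm\Big(\sum_{v\in C}a^j(v)-c\Big),$$
where $c\in\{0,1\}$ and $C$ is a $c$-chain of length $j^3$. Its *cost* is $1/j$.

Let $\|z\|$ be the infimum of the total costs of finite sums of terms equal to $z$, truncated at $1$. The empty sum is allowed. This function is symmetric and subadditive.

**Lemma 5.** *If $z\neq0$, then $\|z\|>0$.*

*Proof.* Consider a representation of $z$ of cost less than $1$. It has fewer than $j$ terms of level $j$. Formally collecting their coefficients gives
$$\sum_vw_j(v)a^j(v)-c_j,\qquad |w_j(v)|<j,\quad|c_j|<j,$$
where $c_j$ is the signed number of $1$-chains used at level $j$.

We claim that $w_j\equiv0$ implies $c_j=0$. Let $u$ be the signed sum of the indicator functions of these $1$-chains. If $w_j\equiv0$, each word in the support of $u$ also belongs to a $0$-chain used at level $j$. A $0$-chain and a $1$-chain share at most one word. Thus $u$ has fewer than $j^2$ nonzero values, each less than $j$ in absolute value. Hence
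$$j^3|c_j|=\Big|\sum_vu(v)\Big|<j^3,$$
which proves the claim.

Since $z\ne0$, there is therefore a largest $n$ with $w_{j_n}(v_n)\ne0$. By the claim, every level $j$ with $c_j\ne0$ is among $j_1,\dots,j_n$. Consequently
$$|z|\ge b_n-\sum_{m<n}j_mb_m-\sum_{m\le n}j_m=n.$$
The representation contains a term of level $j_n$. So its cost is at least $1/\max_{m\le|z|}j_m$, a positive number depending only on $z$. ∎

Let $G$ be the completion of $\mathbb Z$ in the metric $\|z-z'\|$. It is an infinite monothetic Polish group.

Given a tame action, $f$ and $\varepsilon>0$, choose $j$ so that $\|z\|\le1/j$ implies $|z|_f\le\varepsilon$. Apply Lemma 4 with $g=1$, $k=j^3$ and $a_1=\dots=a_k=a^j$. It gives $|1|_f\le2\varepsilon$. Hence the generator $1$ acts trivially. By density, so does $G$. This proves (1).

### 7.2. Manifolds

Let $H$ be the group of homeomorphisms of $\mathbb R\times[0,1]$ of the form
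$$[u,h](x,y)=(x+u(y),h(y)),$$
where $u$ is continuous, $u(0)=u(1)=0$, and $h\in\mathrm{Homeo}_+[0,1]$. The *size* of $[u,h]$ is $\max(\|u\|_\infty,\|h-\mathrm{id}\|_\infty)$. Write $\tau_\psi=[\psi,\mathrm{id}]$, so that $[u,h]\tau_\psi^{-1}=[u-\psi,h]$.

For $n\ge2$ and $1\le j<n$, put $\Lambda_j(y)=\max(0,1-|ny-j|)$.

**Lemma 6.** *Let $E\subset\{1,\dots,n-1\}$ consist of integers of the same parity, and let $\psi=\sum_{j\in E}t_j\Lambda_j$ with $0\le t_j\le1$. There are $a_1,\dots,a_n:V\to H$ such that every element of $W_0\cup W_1\tau_\psi^{-1}$ has size at most $2/n$.*

*Proof.* The cells $[(j-1)/n,(j+1)/n]$, $j\in E$, have disjoint interiors. On the $j$-th cell use the coordinate $z=ny-j\in[-1,1]$, so that $\psi=t_j(1-|z|)$. Put
$$J_i=\{z:|z|\le1-i/(n+1)\},\qquad0\le i\le n.$$
Choose the following objects:

- nondegenerate closed intervals $I_v\subset\operatorname{int}J_n$, $v\in V$, such that $I_{v0}$ and $I_{v1}$ are disjoint subsets of $I_v$;
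- continuous functions $\chi_\ell:[-1,1]\to[0,1]$ that vanish outside $J_n$ and equal $v(\ell)$ on $I_v$ whenever $|v|>\ell$;
- increasing homeomorphisms $h_{i,v}$ of $[-1,1]$, $1\le i\le n$, that are the identity outside $J_{i-1}$ and map $J_i$ onto $I_v$.

Let $a_i(v)$ be the identity outside the cells. On the $j$-th cell, let it act by
$$(x,z)\mapsto\Big(x+\frac{t_j}{n+1}\chi_{|v|}(z),\ h_{i,v}(z)\Big).$$

Let $(v_1,\dots,v_n)$ be a $c$-chain and write $a_1(v_1)\cdots a_n(v_n)=[u,h]$. The cells are preserved, so $\|h-\mathrm{id}\|_\infty\le2/n$. For a point $z$ of the $j$-th cell, put $z_n=z$ and $z_{i-1}=h_{i,v_i}(z_i)$. At this point,
$$u=\frac{t_j}{n+1}\Sigma,\qquad\Sigma=\sum_{i=1}^n\chi_{|v_i|}(z_i).$$

Let $m$ be the largest index with $z\in J_m$. Then $|m-(n+1)(1-|z|)|\le1$.

The maps with index $i\ge m+2$ fix $z$. So for $i>m$ we have $z_i=z\notin J_n$, and the $i$-th summand vanishes. The map with index $m+1$, if there is one, preserves $J_m$. Hence $z_m\in J_m$.

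Downward induction now gives $z_i\in I_{v_{i+1}}\subset J_n$ for all $i<m$. For $1\le i<m$, the $i$-th summand is therefore $v_{i+1}(|v_i|)=c$. The $m$-th summand, if $m\ge1$, lies in $[0,1]$.

Thus $|\Sigma-cm|\le1$, and so $\|u-c\psi\|_\infty\le2/(n+1)$. ∎

Let $d=\dim M\ge2$. Choose a standard solid torus $\mathbb T\times D^{d-1}$ inside a chart of $M$, where $\mathbb T=\mathbb R/\mathbb Z$. Let $[u,h]$ act on it by
$$(\vartheta,r\omega)\mapsto(\vartheta+u(r),\,h(r)\omega),\qquad r\in[0,1],\ \omega\in S^{d-2},$$
and act as the identity elsewhere. This defines a homomorphism $H\to\mathrm{Homeo}(M)$ that sends elements of small size close to the identity. The paths $[tu,th+(1-t)\mathrm{id}]$ show that its image lies in $\mathrm{Homeo}_0(M)$.

Fix a tame action of $\mathrm{Homeo}_0(M)$, a function $f$ and $\varepsilon>0$. Choose an even $n$ such that elements of $H$ of size at most $2/n$ satisfy $|\cdot|_f\le\varepsilon$.

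The function $\Phi(y)=\min(y,1-y)$ equals $\sum_j\Phi(j/n)\Lambda_j$. Split this sum by parity as $\psi_0+\psi_1$. Lemmas 4 and 6 give
$$|\tau_\Phi|_f\le|\tau_{\psi_0}|_f+|\tau_{\psi_1}|_f\le4\varepsilon.$$
Since $\Phi$ does not depend on $f$ or $\varepsilon$, the nontrivial homeomorphism of $M$ induced by $\tau_\Phi$ lies in the kernel of the action. For a closed connected manifold, $\mathrm{Homeo}_0(M)$ is simple [F, EK]. So the action is trivial. This proves (2).

### 7.3. The remaining assertions

The group $\mathrm{Iso}(\mathbb U_1)$ contains a copy of every Polish group and has no nontrivial proper closed normal subgroup [U]. The kernel of any tame action contains a copy of the group from (1), so it is the whole group. This proves (3). This use of topological simplicity is due to Pestov; see [GM08].

For a strongly continuous isometric representation on a Banach space not containing $\ell_1$, the action on the weak\* compact dual ball is jointly continuous and tame [GM12]. For a tame-trivial group this action is trivial, and hence so is the representation.

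Finally, every weakly almost periodic function on a topological group is a matrix coefficient of a strongly continuous isometric representation on a reflexive space [M03]. Reflexive spaces do not contain $\ell_1$, so on a tame-trivial group these functions are constant. ∎
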